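# Logarithmic Tevelev degrees of all toric varieties, in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Sakran computed the genus 0 logarithmic Tevelev degrees of the bundles $\mathbb P_{\mathbb P^r}(\mathcal O^s\oplus\mathcal O(-a))$. We prove a closed formula for every smooth projective toric variety and all tangency data. In genus 0 it always counts curves. In higher genus it always computes the virtual invariant, and it counts curves under explicit hypotheses. We also determine exactly when it vanishes. For blow-ups of projective space at torus-fixed points, the genus 0 answer is given by a mixed Eulerian number, which corrects a conjecture of Cela and Iribar López in every dimension.

## 1. Introduction

### 1.1 The invariants

We work over $\mathbb C$. Let $X$ be a smooth projective toric variety of dimension $d$, with torus $T=N\otimes\mathbb C^*$ and primitive ray generators $v_\rho\in N$. Let $\delta=(\delta_1,\dots,\delta_m)$ be a list of nonzero vectors of $N$ with sum zero. Fix $g\ge0$ and $n\ge1$ with
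$$m=d(n+g-1).\tag{1}$$
We assume that the $\delta_j$ span $N_{\mathbb R}$. Otherwise some nontrivial character is constant on every map considered below.

Let $C$ be a smooth projective curve of genus $g$. A rational map $f:C\dashrightarrow T$ has an $N$-valued divisor and extends to a morphism $C\to X$. For general $p_1,\dots,p_n\in C$ and $x_1,\dots,x_n\in T$, let $\operatorname{logTev}_{g,n}(\delta)$ be the number of pairs $(q,f)$ such that $q_1,\dots,q_m\in C\setminus\{p_1,\dots,p_n\}$ are distinct and
$$\operatorname{div}f=\sum_j\delta_jq_j,\qquad f(p_i)=x_i\quad(1\le i\le n).\tag{2}$$
If $g=0$, $n\ge3$, and $\delta$ is the list of vectors $\mu_{\rho,k}v_\rho$ with $1\le k\le m_\rho$, this is the invariant $\operatorname{logTev}^X_\Gamma$ of [LS].

We define the virtual invariant $\operatorname{vlogTev}_{g,n}(\delta)$ by passing to graphs. It is the genus $g$ log Gromov–Witten invariant of $(C\times X,C\times\partial X)$ for curves of degree one over $C$, with $m$ markings of contact orders $\delta_j$ and $n$ interior markings carrying point insertions.

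### 1.2 Previous results

* Mandel–Ruddat [MR] and Cela–Iribar López [CIL] express the genus 0 invariants as counts of tropical curves. The count is evaluated for Hirzebruch surfaces in [CIL].
* Lian–Sakran [LS] evaluate the genus 0 invariants of $X_{r,s,a}=\mathbb P_{\mathbb P^r}(\mathcal O^s\oplus\mathcal O(-a))$. For the blow-up of $\mathbb P^2$ at two points, they prove [CIL, Conjecture 15] in a range and give a counterexample, leaving the general value open.
* In higher genus, Ranganathan–Urundolil Kumaran [RU] reduce toric log Gromov–Witten invariants to integrals against logarithmic double ramification cycles.
* Without boundary tangency conditions, geometric counts are known for projective spaces (Cela–Pandharipande–Schmitt, Farkas–Lian, Lian). They are also known, in various ranges, for Hirzebruch surfaces and certain blow-ups of projective space (Cela–Lian, for example [CL]).

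These are the strongest results I know. I could not search the literature, so the novelty claimed here is relative to this list.

### 1.3 New results

For $S\subset[m]=\{1,\dots,m\}$ put
$$K(S)=\sum_{j\in S}\mathbb R_{\ge0}\delta_j,\qquad \delta(S)=\sum_{j\in S}\delta_j,\qquad u^S=\prod_{j\in S}u_j,$$
where the $u_j$ are variables. Call $I\subset[m]$ a *basis* if $(\delta_j)_{j\in I}$ is a basis of $N_{\mathbb R}$. In that case $|\det I|$ denotes the index in $N$ of the lattice it generates.

A smooth projective fan $\Sigma$ in $N_{\mathbb R}$ is *adapted* if every $K(S)$ is a union of cones of $\Sigma$. By Carathéodory's theorem it suffices to check this for bases. Hence any smooth projective refinement of the arrangement of hyperplanes spanned by the $\delta_j$ is adapted.

Fix an adapted fan $\Sigma$. For a maximal cone $\sigma$, let $E_\sigma(u)$ be the product of the $d$ coordinates of $\sum_j u_j\delta_j$ in the lattice basis generating $\sigma$. Define
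$$P_\sigma=\sum_{\substack{I\text{ basis}\\ \sigma\subset K(I)}}|\det I|\,u^I,\qquad 
F_n=\sum_{\sigma\text{ maximal}}\frac{P_\sigma^{\,n}}{E_\sigma},\qquad 
\Theta=\sum_{I\text{ basis}}|\det I|^2u^I .$$
Lemma 2 shows that $F_n$ is a homogeneous polynomial of degree $d(n-1)$. With brackets denoting coefficient extraction, set
$$\boxed{\ \Omega_{g,n}(\delta)=[u_1\cdots u_m]\ \ \Theta^{\,g}\sum_{\sigma}\frac{P_\sigma^{\,n}}{E_\sigma}.\ }$$

Call $\delta$ *resonant* if there are a linear hyperplane $H$ and $2d$ pairwise disjoint sets $R\subset[m]$, each satisfying $\delta(R)\in H$ and $\{\delta_j\}_{j\in R}\not\subset H$. For fixed directions of the $\delta_j$, resonance confines the tangency orders to a proper algebraic subset (Lemma 6).

**Theorem A.**

1. In genus 0, $\operatorname{logTev}_{0,n}(\delta)=\Omega_{0,n}(\delta)$.
2. In every genus, $\operatorname{vlogTev}_{g,n}(\delta)=\Omega_{g,n}(\delta)$.
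3. We have $\Omega_{g,n}(\delta)\neq0$ if and only if every subspace $W\subset N_{\mathbb R}$ contains at most $(n+g-1)\dim W$ of the $\delta_j$.
4. Let $g\ge1$. Then $\operatorname{logTev}_{g,n}(\delta)=\Omega_{g,n}(\delta)$ for every smooth curve $C$ of genus $g$, provided that one of the following holds:
   * **(a)** $n>d(d+3)g$, and there are no $n$ pairwise disjoint sets $S_i\subset[m]$ whose cones $K(S_i)$ share a nonzero vector;
   * **(b)** $n>2d^2(g+1)+dg$, and $\delta$ is not resonant.

Some hypothesis is needed in part 4. For $d=g=1$, $n=2$ and $\delta=(1,-1)$, we get $\Omega=2$, but an elliptic curve has no function of degree one. I do not claim a formula for the positive genus geometric count outside (a) and (b).

The formula can be written with one variable per ray. Define $F_{X,n}(U)$ and $\Theta_X(U)$ as above, using the list $(v_\rho)$ and variables $U_\rho$. The number of summands in $F_{X,n}$ is independent of $n$, of the curve class, and of the tangency data. For $\mathbf m=(m_\rho)$ write
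$$t_n(\mathbf m)=[U^{\mathbf m}]F_{X,n}.$$

**Corollary B.** For every $X$ and all tangency data $\Gamma=(\mu_{\rho,k})$ for which the genus 0 invariant is defined,
$$\operatorname{logTev}^X_\Gamma=\Big(\prod_\rho m_\rho!\Big)\Big(\prod_{\rho,k}\mu_{\rho,k}\Big)\,t_n(\mathbf m).\tag{3}$$
In genus $g$, with $e_h$ the elementary symmetric polynomials,
$$\Omega_{g,n}(\delta)=\Big(\prod_{\rho,k}\mu_{\rho,k}\Big)\sum_{0\le \mathbf h\le\mathbf m}t_n(\mathbf m-\mathbf h)\,\big([U^{\mathbf h}]\Theta_X^g\big)\prod_\rho h_\rho!\,(m_\rho-h_\rho)!\,e_{h_\rho}(\mu_\rho).\tag{4}$$

The main theorem of [LS] is the case $X=X_{r,s,a}$ of (3). Section 6 recovers it and extends it to every genus. Section 7 evaluates (3) for blow-ups of projective space.

**Sources of ideas.** As in [LS], we intersect incidence loci in a bundle over the space of positions of the $q_j$. The new step is to take as fibre the toric variety of an adapted fan. In genus 0 this removes all excess intersection. Such fans, and the multiplicities in Lemma 2, come from the theory of toric Chow quotients of Kapranov–Sturmfels–Zelevinsky [KSZ]. Twisting by a general bundle is a familiar device for Quot schemes. The log smoothness argument in §4.2 extends Ranganathan's genus 0 argument [R].

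## 2. The graph of a monomial map

In §§2–3 and §4.3 we do **not** assume $\sum\delta_j=0$. This extra generality is used in §7.

Let $Y$ be the toric variety of $\Sigma$. The torus $\mathbb T=(\mathbb C^*)^m$ acts on $\mathbb A^m$ by scaling, and on $Y$ through the surjection
$$\mathbb T\to T,\qquad z\mapsto z^\delta=\prod_j z_j^{\delta_j}.$$
Let $G\subset\mathbb A^m\times Y$ be the closure of the graph of this map. It is $\mathbb T$-invariant and has codimension $d$.

For $S\subset[m]$, let $T_S\subset T$ be the subtorus generated by the $\delta_j$ with $j\in S$, and let $\operatorname{rk}S=\dim T_S$. Write $O_\tau=T/T_\tau$ for the orbit of $Y$ associated with a cone $\tau$.

**Lemma 1.** Let $(z,y)\in G$, let $S=\{j:z_j=0\}$, and suppose $y\in O_\tau$. Then:

1. $\tau\subset K(S)$.
2. If $\tau=0$ and $S\ne\emptyset$, then $\operatorname{rk}S<|S|$.
3. The images of $y$ and of $\prod_{j\notin S}z_j^{\delta_j}$ in $T/T_S$ agree.

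*Proof.* Choose a formal arc in the graph with limit $(z,y)$. Write it as $z_j(t)=t^{k_j}c_j(t)$ with $c_j(0)\ne0$. Then $k_j>0$ for $j\in S$ and $k_j=0$ otherwise.

Put $\xi=\sum k_j\delta_j$, so that $z(t)^\delta=t^\xi c(t)^\delta$. Then $\xi$ lies in the relative interior of $\tau$, and $y$ is the class of $c(0)^\delta$ in $O_\tau$.

Since $\xi\in K(S)$ and $K(S)$ is a union of cones of $\Sigma$, we get assertion 1. If $\tau=0$ then $\xi=0$, which gives assertion 2. By assertion 1 we have $T_\tau\subset T_S$, and reducing $c(0)^\delta$ modulo $T_S$ gives assertion 3. ∎

Identify $H^*_{\mathbb T}(\mathrm{pt})$ with $\mathbb Z[u_1,\dots,u_m]$, where $u_j$ is the class of $\{z_j=0\}\subset\mathbb A^m$. Regard $[G]$ as an element of $H^*_{\mathbb T}(\mathbb A^m\times Y)=H^*_{\mathbb T}(Y)$.

**Lemma 2.** The restriction of $[G]$ to the fixed point $y_\sigma$ is $P_\sigma$. Consequently $F_n=\int_Y[G]^n\in\mathbb Z[u]$.

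*Proof.* The restriction is the equivariant class of the intersection product $G\cdot(\mathbb A^m\times\{y_\sigma\})$. By Lemma 1, a point of the intersection has a vanishing set $S$ with $\sigma\subset K(S)$. In particular $|S|\ge d$. The intersection is therefore proper, and its only possible components are the subspaces $\{z_j=0:j\in I\}$, where $I$ is a basis with $\sigma\subset K(I)$. Such a subspace has class $u^I$. We show that its multiplicity is $D=|\det I|$.

Let $G_I\subset\mathbb A^I\times Y$ be the closure of the graph of the isogeny $(\mathbb C^*)^I\to T$, which has degree $D$. The action of $(\mathbb C^*)^{[m]\setminus I}$ identifies the open subset $\{z_j\ne0\text{ for }j\notin I\}$ of $G$ with $(\mathbb C^*)^{[m]\setminus I}\times G_I$. This action fixes $y_\sigma$, so it suffices to treat $G_I$.

Let $(\delta_j^*)_{j\in I}$ be the dual basis. Then $\chi_j=D\delta_j^*$ is a nonzero integral character that is nonnegative on $\sigma$. Thus $\chi_j$ is regular on the affine chart $Y_\sigma$ and vanishes at $y_\sigma$. On $G_I$ we have $z_j^D=\chi_j$. Hence $G_I$ is finite of degree $D$ over $Y_\sigma$, and its only point over $y_\sigma$ is $z=0$. By the projection formula, the multiplicity there is $D$.

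The product of the tangent weights of $Y$ at $y_\sigma$ is $E_\sigma$. The last assertion is therefore the Atiyah–Bott localization formula. ∎

## 3. A twisted counting problem

After choosing a basis of $N$, a $T$-bundle is a $d$-tuple of line bundles, and a point of its fibre is a $d$-tuple of nonzero vectors. Let $\mathcal A\cong\operatorname{Jac}(C)^d$ parametrize $T$-bundles on $C$ of degree $\sum\delta_j$. Put $B=C^m$ and define
$$\alpha:B\to\mathcal A,\qquad q\mapsto\mathcal O_C\Big(\sum_j\delta_jq_j\Big).$$
On $B$, we let $u_j$ denote the point class pulled back from the $j$-th factor.

**Lemma 3.** For a homogeneous polynomial $F$ of degree $m-dg$,
$$\int_BF(u)\,\alpha^*[\mathrm{pt}]=[u_1\cdots u_m]\,F\,\Theta^g.$$

*Proof.* Let $\theta_k,\theta'_k$ ($1\le k\le g$) be a symplectic basis of $H^1(C)=H^1(\operatorname{Jac}C)$. The point class of $\mathcal A$ is $\prod_{k=1}^g\prod_{l=1}^d\theta_{k,l}\theta'_{k,l}$, where $l$ indexes the factors of $\mathcal A$.

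We have $\alpha^*\theta_{k,l}=\sum_j\delta_{j,l}\theta_k^{(j)}$, where $(j)$ indicates the factor of $B$, and similarly for $\theta'$. For fixed $k$, the product over $l$ therefore pulls back to
$$(-1)^{\binom d2}\sum_{|I|=|I'|=d}\det(\delta_I)\det(\delta_{I'})\prod_{j\in I}\theta_k^{(j)}\prod_{j\in I'}\theta_k'^{(j)} .$$
In a term with nonzero integral over $B$, each $\theta_k^{(j)}$ must be paired with $\theta_k'^{(j)}$. So only terms with $I=I'$ contribute. For each $k$, these sum to $\Theta$. ∎

Fix distinct points $p_1,\dots,p_n$, a bundle $L\in\mathcal A$, and points $x_i\in L_{p_i}$. A *solution* is a pair $(q,f)$ as in (2), where $f$ is now a rational section of $L$. The $q_j$ are still required to be distinct and different from the $p_i$.

Let $B_L=\alpha^{-1}(L)$ be the scheme-theoretic fibre. Let $\mathbf S=(S_0,S_1,\dots,S_n)$ be a partition of $[m]$, with empty parts allowed. Put
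$$B_{L,\mathbf S}=\{q\in B_L:\ q_j=p_i\iff j\in S_i\ \ (1\le i\le n)\},\qquad \nu(\mathbf S)=\sum_{i=1}^n(|S_i|-\operatorname{rk}S_i).$$
Call $\mathbf S$ *critical* if $\nu(\mathbf S)\le dg$ and at least one of the following holds:

* the cones $K(S_1),\dots,K(S_n)$ share a nonzero vector;
* every nonempty $S_i$ with $i\ge1$ satisfies $\operatorname{rk}S_i<|S_i|$.

Call $(L,p)$ *good* if the following two conditions hold, with the convention $\dim\emptyset=-\infty$.

* **(G1)** Every component of $B_L$ has dimension $m-dg$, is generically smooth, and is contained in no diagonal $\{q_j=q_k\}$.
* **(G2)** For every critical $\mathbf S$, we have $\dim B_{L,\mathbf S}\le|S_0|-dg$.

For any $p$, a general $L$ is good. This follows from generic smoothness and the fibre dimension theorem, applied to $\alpha$ and to its restrictions to the finitely many strata and diagonals.

**Proposition 4.** If $(L,p)$ is good and $x\in\prod_iL_{p_i}$ is general, then there are exactly $\Omega_{g,n}(\delta)$ solutions.

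*Proof.* **Step 1: a compactification.** Let $\mathcal T\to B_L$ be the $T$-bundle whose fibre at $q$ consists of the isomorphisms
$$y:L\to\mathcal O_C\Big(\sum\delta_jq_j\Big).$$
It exists by the universal property of the Picard scheme. Pulling back the canonical rational section identifies such isomorphisms with rational sections $f$ of $L$ having divisor $\sum\delta_jq_j$.

Put $\mathcal Y=\mathcal T\times^TY$. By (G1) and (1), it is complete of pure dimension $m-dg+d=dn$.

Let $D_{ij}=\{q_j=p_i\}\subset B$, and let $\mathcal Y_i\to B$ be the $Y$-bundle associated with $\mathcal O_B(\sum_j\delta_jD_{ij})$. Evaluation $y\mapsto y(x_i)$ induces a morphism
$$\psi_i:\mathcal Y\xrightarrow{\ \sim\ }\mathcal Y_i|_{B_L}\subset\mathcal Y_i .$$
Replacing $x_i$ by $tx_i$, for $t\in T$, replaces $\psi_i$ by $t\psi_i$.

In local trivializations, the canonical sections of the $\mathcal O_B(D_{ij})$ become functions $z_{ij}$. Define $Z_i\subset\mathcal Y_i$ by the condition
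$$\big((z_{i1}(q),\dots,z_{im}(q)),\,y\big)\in G.$$
This is independent of the trivializations because $G$ is $\mathbb T$-invariant.

Let $\mathcal T^\circ\subset\mathcal T$ be the open set where $q_j\ne p_i$ for all $i,j$. On $\mathcal T^\circ$, the subscheme $\psi_i^{-1}(Z_i)$ is defined by $f(p_i)=x_i$.

**Step 2: the intersection number.** For fixed $i$, the divisors $D_{i1},\dots,D_{im}$ are smooth and meet transversally. The morphism $B\to[\mathbb A^m/\mathbb T]$ that they define is therefore smooth. Hence $Z_i$ has codimension $d$, and its class is the pullback of the equivariant class $[G]$.

The ring $H^*_{\mathbb T}(Y)$ is generated over $\mathbb Z[u]$ by the classes of the toric divisors. Write $[G]$ as a polynomial in these classes and the $u_j$. On $\mathcal Y$, the toric divisor classes pull back to the classes of the boundary divisors of $\mathcal Y$. The class $u_j$ pulls back to $[D_{ij}]=u_j$. Neither depends on $i$, so $\psi_i^*[Z_i]$ does not depend on $i$.

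By (G1) we have $[B_L]=\alpha^*[\mathrm{pt}]$. Lemmas 2 and 3 now give
$$\int_{\mathcal Y}\prod_{i=1}^n\psi_i^*[Z_i]=\int_{\mathcal Y}\psi_1^*[Z_1]^n=\int_{B_L}F_n(u)=\Omega_{g,n}(\delta).\tag{5}$$

**Step 3: there are no boundary intersections.** Let $\mathcal Y_{\mathbf S,\tau}$ be the stratum over $B_{L,\mathbf S}$ with fibre $O_\tau$. Suppose that it meets $\bigcap_i\psi_i^{-1}(Z_i)$ for general $x$. Put
$$\varepsilon=\dim B_{L,\mathbf S}-(|S_0|-dg).$$
Since $\dim B_{L,\mathbf S}\le|S_0|$, we have $\varepsilon\le dg$.

Fix a point $y$ of the stratum. By Lemma 1(3), the $x_i$ for which $\psi_i(y)\in Z_i$ lie in a single $T_{S_i}$-orbit. So the set of incident pairs $(y,x)$ has dimension at most
$$\dim B_{L,\mathbf S}+(d-\dim\tau)+\sum_{i=1}^n\operatorname{rk}S_i=dn+\varepsilon-\dim\tau-\nu(\mathbf S).$$
This set dominates $\prod_i L_{p_i}$, which has dimension $dn$. Therefore
$$\dim\tau+\nu(\mathbf S)\le\varepsilon\le dg.$$

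By Lemma 1(1) if $\tau\neq0$, and by Lemma 1(2) if $\tau=0$, the partition $\mathbf S$ is critical. Then (G2) gives $\varepsilon\le0$, so $\tau=0$ and $\nu(\mathbf S)=0$. By Lemma 1(2), all of $S_1,\dots,S_n$ are empty. Thus, for general $x$, the whole intersection lies in $\mathcal T^\circ$.

**Step 4: transversality.** The intersection is now the fibre over $x$ of the evaluation map $\mathcal T^\circ\to\prod_iL_{p_i}$. By (G1), the singular locus of $\mathcal T^\circ$ and the loci $q_j=q_k$ have dimension less than $dn$, so a general fibre avoids them. By generic smoothness, that fibre is finite and reduced. Its points are exactly the solutions, and each contributes 1 to (5). ∎

## 4. Proof of Theorem A

### 4.1 Genus zero

If $g=0$, then $\mathcal A$ is a point and $B_L=B$. So $(L,p)$ is good for all distinct $p_i$. When $\sum\delta_j=0$ the bundle $L$ is trivial, and Proposition 4 proves part 1. ∎

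### 4.2 Virtual invariants

Choose a Poincaré $T$-bundle $\mathcal L$ on $\mathcal A\times C$ and put $\mathcal X=\mathcal L\times^TX$. With its fibrewise toric boundary, $\mathcal X\to\mathcal A$ is a projective log smooth family. Its fibre over the trivial bundle is $C\times X$.

Let $\overline M$ be the stack of basic stable log maps to the fibres, with the discrete data of §1.1. It is proper and carries a virtual class [GS]. The Gysin restriction of this class to a fibre is the virtual class of that fibre (see [MR, Appendix A]).

The virtual dimension of $\overline M$ is $\big(d(1-g)+m+n\big)+dg=m+n+d$. By (1), this is also the dimension of the $n$-fold fibre product $\mathcal X^n_{\mathcal A}$. Hence
$$\operatorname{ev}_*[\overline M]^{\rm vir}=\operatorname{vlogTev}_{g,n}(\delta)\,[\mathcal X^n_{\mathcal A}].\tag{6}$$

We claim that $\overline M$ is log smooth over $\mathbb C$. Let $f:C'\to\mathcal X_L$ be a stable log map. The composite $h:C'\to C$ has degree one, and $C'$ has arithmetic genus $g$. So $C'$ is a copy of $C$ with rational trees attached.

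Consider extending a deformation of $f$ over a strict small extension of Artinian log bases. The log curve and the bundle $L$ always extend. Once their extensions are chosen, the obstruction to extending $f$ lies in $H^1(C',f^*T^{\log}_{\mathcal X_L})$. Changing the choices changes the obstruction through the natural map
$$H^1(C',T^{\log}_{C'})\oplus H^1(C,N\otimes\mathcal O_C)\longrightarrow H^1(C',f^*T^{\log}_{\mathcal X_L}).\tag{7}$$
It suffices to show that (7) is surjective. We use the exact sequence
$$0\to N\otimes\mathcal O_{C'}\to f^*T^{\log}_{\mathcal X_L}\to h^*T_C\to0 .$$
The second summand of (7) maps isomorphically to $H^1(C',N\otimes\mathcal O_{C'})$, because the attached trees are rational. The first summand surjects onto $H^1(C',h^*T_C)=H^1(C,T_C)$. Indeed, this map is the composite of the surjections
$$H^1(C',T^{\log}_{C'})\to H^1(C,T_C(-D))\to H^1(C,T_C),$$
where $D$ is the divisor of special points on the main component. This proves the claim.

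It follows that the locus $M\subset\overline M$ with trivial log structure is smooth and dense. Its points consist of distinct points $p_i,q_j\in C$ together with a rational section of $\alpha(q)$ having divisor $\sum\delta_jq_j$. They have no automorphisms, and $\dim M=m+n+d$.

Thus the virtual class is the fundamental class. The coefficient in (6) is therefore the number of solutions for general $(L,p,x)$, which is $\Omega_{g,n}(\delta)$ by Proposition 4. ∎

### 4.3 Nonvanishing

Put $C^\circ=C\setminus\{p_1,\dots,p_n\}$ and $h=n+g-1$. Let $J$ be the generalized Jacobian parametrizing degree zero line bundles trivialized at the $p_i$. It has dimension $h$. The Abel–Jacobi map $\iota:C^\circ\to J$ identifies the invariant 1-forms on $J$ with $V=H^0(C,\omega_C(\sum p_i))$ [Se, Ch. V].

Isomorphism classes of pairs $(L,x)$ form a torsor under $N\otimes J$. After a choice of origin, the solutions for $(L,x)$ are the points with distinct coordinates in a fibre of
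$$\Phi:(C^\circ)^m\to N\otimes J,\qquad q\mapsto\sum_j\delta_j\otimes\iota(q_j).$$
Proposition 4 therefore gives
$$\Omega_{g,n}(\delta)=\deg\Phi,\tag{8}$$
where the degree is zero if $\Phi$ is not dominant.

Let $\kappa(q)\in V^*$ be evaluation at $q$, defined up to scale. The columns of $d\Phi$ are the vectors $\delta_j\otimes\kappa(q_j)\in N_{\mathbb C}\otimes V^*$. The function
$$(\kappa_1,\dots,\kappa_m)\longmapsto\det(\delta_1\otimes\kappa_1,\dots,\delta_m\otimes\kappa_m)$$
is multilinear on $(V^*)^m$, and the $\kappa(q)$ span $V^*$. So $\Phi$ is dominant exactly when this function is not identically zero.

By multilinearity, we may test this with each $\kappa_j$ taken from a fixed basis of $V^*$. Such a choice partitions $[m]$ into $h$ parts, and the determinant is nonzero exactly when each part is a basis.

Edmonds' theorem [E] states that a list of vectors can be partitioned into $h$ independent sets if and only if $|S|\le h\operatorname{rk}S$ for every sublist $S$. Since $m=dh$, the independent sets in such a partition are bases. This proves part 3. ∎

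### 4.4 Enumerativity in positive genus

**Lemma 5.** Let $g\ge1$, and let $w_1,\dots,w_k\in N$ have sum zero. Suppose that at least $2dg$ of them lie outside each hyperplane. Then every component of every fibre of
$$C^k\to N\otimes\operatorname{Jac}(C),\qquad y\mapsto\mathcal O_C\Big(\sum w_ly_l\Big),$$
is generically smooth of dimension $k-dg$.

*Proof.* If the differential is not surjective at $y$, there is a nonzero linear map $\eta:N_{\mathbb C}\to H^0(C,\omega_C)$ such that $\eta(w_l)$ vanishes at $y_l$ for all $l$. For fixed $\eta$, at least $2dg$ of the forms $\eta(w_l)$ are nonzero. Each corresponding $y_l$ then has only finitely many possible values.

Up to scale, $\eta$ varies in dimension $dg-1$. So the critical locus has dimension at most
$$(dg-1)+(k-2dg)<k-dg.$$
Every component of a fibre has dimension at least $k-dg$, so the map is smooth at its general point. ∎

We now prove part 4. Suppose first that at most $n-2$ of the $\delta_j$ lie outside some hyperplane. Then $\Omega_{g,n}(\delta)=0$ by part 3. Choose a nonzero character $\chi$ annihilating the $\delta_j$ in that hyperplane. The function $\chi\circ f$ is determined by a scalar and at most $n-2$ of the $q_j$. It therefore cannot take general values at $n$ given points, and the geometric count is also zero.

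We may thus assume that **at least $n-1$ of the $\delta_j$ lie outside each hyperplane.** By Proposition 4, it suffices to show that $(L,p)$ is good for $L$ trivial and $p$ general.

Under either (a) or (b) we have $n-3\ge2dg$. So Lemma 5 applies to $\delta$, and also to every list obtained by replacing two members of $\delta$ by their sum. The latter lists describe the intersections of $B_L$ with the diagonals. This proves (G1).

For (G2), fix a critical partition $\mathbf S$. Its *blocks* are $S_1,\dots,S_n$ and the singletons of $S_0$. It suffices to prove:

> $(*)$ For each hyperplane $H$, at least $2dg$ blocks $R$ satisfy $\delta(R)\notin H$.

Indeed, Lemma 5 then shows that the locus
$$\Big\{\big((q_j)_{j\in S_0},p\big):\ \sum_{j\in S_0}\delta_jq_j+\sum_{i=1}^n\delta(S_i)p_i\sim0\Big\}$$
has dimension at most $|S_0|+n-dg$. Its fibre over a general $p\in C^n$ has dimension at most $|S_0|-dg$, as required.

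*Case (a).* Each nonempty $S_i$ with $i\ge1$ is dependent, so $|S_i|\le(d+1)(|S_i|-\operatorname{rk}S_i)$. Summing gives $\sum_{i\ge1}|S_i|\le(d+1)dg$. Hence at least $n-1-(d+1)dg\ge2dg$ indices $j\in S_0$ have $\delta_j\notin H$. This proves $(*)$.

*Case (b).* Suppose that exactly $k$ blocks contain a vector outside $H$. Together these blocks have at most $dk+\nu(\mathbf S)\le dk+dg$ elements. Thus $n-1\le dk+dg$, which gives $k\ge2dg+2d$. By non-resonance, fewer than $2d$ of these blocks have their sum in $H$. This proves $(*)$ and completes the proof of Theorem A. ∎

The next lemma shows that, once $n$ is large enough, (b) covers almost all tangency orders on every toric variety.

**Lemma 6.** Fix vectors $w_1,\dots,w_m\in N$ spanning $N_{\mathbb R}$, and let $\Lambda=\{\mu\in\mathbb C^m:\sum\mu_jw_j=0\}$. The positive integer points $\mu\in\Lambda$ for which $(\mu_jw_j)_j$ is resonant lie in a proper algebraic subset of $\Lambda$.

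*Proof.* Fix $2d$ disjoint sets $R$, and a hyperplane $H$ containing none of the sets $\{w_j\}_{j\in R}$. The conditions $\sum_{j\in R}\mu_jw_j\in H$ are $2d$ independent linear conditions on $\mathbb C^m$. As $H$ varies, their solutions sweep out a set of dimension at most
$$(m-2d)+(d-1)<m-d=\dim\Lambda.$$
There are only finitely many choices of the sets $R$. ∎

## 5. Proof of Corollary B

Use a fan adapted to $(v_\rho)$. It is also adapted to $\delta=(\mu_{\rho,k}v_\rho)$. Put
$$U_\rho=\sum_k\mu_{\rho,k}u_{\rho,k},\qquad U'_\rho=\sum_k\mu_{\rho,k}^2u_{\rho,k}.$$
The definitions give $F_n(u)=F_{X,n}(U)$ and $\Theta(u)=\Theta_X(U')$. The coefficient of $\prod_ku_{\rho,k}$ in $U_\rho^{m_\rho-h}(U'_\rho)^h$ is
$$h!\,(m_\rho-h)!\,e_h(\mu_\rho)\prod_k\mu_{\rho,k}.$$
This proves (4). Together with Theorem A(1), it proves (3) when $\delta$ spans.

For the remaining case we show that, for every subspace $W$,
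$$t_n(\mathbf m)\ne0\ \Longrightarrow\ \sum_{v_\rho\in W}m_\rho\le(n-1)\dim W.\tag{9}$$
We may assume that $W$ is spanned by rays. Let $c$ be its codimension, and consider the order of vanishing in the variables $U_\rho$ with $v_\rho\notin W$.

Each $P_\sigma$ has order at least $c$, since a basis has at least $c$ members outside $W$. Each $E_\sigma$ has order at most $c$, since at most $c$ members of a dual basis annihilate $W$. So $F_{X,n}$ has order at least $c(n-1)$. As its degree is $d(n-1)$, this proves (9).

In particular, both sides of (3) vanish when $\delta$ does not span. ∎

**Example: all toric surfaces.** If $d=2$, the fan of $X$ is itself adapted. Number its rays counterclockwise and put $w=\sum U_iv_i$. Then
$$F_{X,n}=\sum_i\frac{P_i^{\,n}}{\det(v_i,w)\det(w,v_{i+1})}.$$
Here $P_i=\sum|\det(v_k,v_l)|U_kU_l$, summed over the pairs $\{k,l\}$ whose cone contains both $v_i$ and $v_{i+1}$.

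## 6. The bundles $X_{r,s,a}$ in every genus

We follow the indexing of [LS]. Put $\mathcal I=\{1,\dots,r+1\}$ and $\mathcal J=\{r+2,\dots,r+s+1\}$. The relations among the rays are generated by
$$\sum_{i\in\mathcal I}v_i-av_0=0,\qquad v_0+\sum_{l\in\mathcal J}v_l=0.\tag{10}$$

**Proposition 7.** Let $X=X_{r,s,a}$.

1. Suppose $|\mathbf m|=(r+s)(n-1)$, and put $k_0=s(n-1)-\sum_{l\in\mathcal J}m_l$. If $m_0\le k_0\le n-1$ and $m_j\le n-1$ for all $j\ge1$, then
$$t_n(\mathbf m)=a^{k_0-m_0}\binom{k_0}{m_0}.$$
Otherwise $t_n(\mathbf m)=0$.
2. We have $\Theta_X=e_r(U_{\mathcal I})\,e_s(U_0,U_{\mathcal J})+a^2e_{r+1}(U_{\mathcal I})\,e_{s-1}(U_{\mathcal J})$.
3. In any genus, the cone condition in Theorem A(4a) holds if $m_j\le n-1$ for all $j$ and $m_0+\min_{i\in\mathcal I}m_i\le n-1$.

Part 1 together with (3) is exactly the main theorem of [LS]. Substituting parts 1 and 2 into (4) extends it explicitly to every genus.

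*Proof.* The maximal cones $\sigma_{i,l}$ omit one index $i\in\mathcal I$ and one index $l\in\{0\}\cup\mathcal J$. The only other bases occur when $a>0$, and they omit $0$ and some $l\in\mathcal J$. Such a basis has index $a$, and its cone is $\bigcup_i\sigma_{i,l}$. This proves part 2 and shows that the fan of $X$ is adapted.

Fix $i$, and put $z_0=U_0+aU_i$ and $z_l=U_l$ for $l\in\mathcal J$. The list of bases and the relations (10) give
$$\frac{P_{\sigma_{i,l}}^n}{E_{\sigma_{i,l}}}=\prod_{k\in\mathcal I\setminus\{i\}}\frac{U_k^n}{U_k-U_i}\ \prod_{l'\ne l}\frac{z_{l'}^n}{z_{l'}-z_l}.$$

For $0\le t\le n-1$ we have
$$\sum_{i=0}^ky_i^t\prod_{l\ne i}\frac{y_l^n}{y_l-y_i}=\sum_{\substack{0\le\lambda_l\le n-1\\|\lambda|=k(n-1)+t}}y^\lambda.\tag{11}$$
Indeed, by Lagrange interpolation in the variables $y_i^{-1}$, the left side is $(y_0\cdots y_k)^{n-1}$ times the complete symmetric polynomial of degree $n-1-t$ in those variables.

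First sum over $l$, using (11) with $t=0$. The coefficient of $\prod_{l\in\mathcal J}U_l^{m_l}$ in this inner sum is $(U_0+aU_i)^{k_0}$ if $k_0$ and all these $m_l$ lie in $[0,n-1]$, and is zero otherwise. Now extract $U_0^{m_0}$ and sum over $i$, using (11) with $t=k_0-m_0$. This proves part 1.

For part 3, let $\xi\ne0$, and write $\xi=\sum\lambda_jv_j$ with $\lambda\ge0$ supported on a cone of the fan. Then $\lambda$ vanishes somewhere on $\mathcal I$ and somewhere on $\{0\}\cup\mathcal J$. It follows that every nonnegative expression for $\xi$ is obtained from this one by adding nonnegative multiples of the relations (10).

If $\lambda_j>0$ for some $j\ge1$, then every such expression uses $v_j$. Otherwise, every such expression uses either $v_0$ or all $v_i$ with $i\in\mathcal I$. So if $n$ disjoint sets have cones containing $\xi$, then some $m_j\ge n$ or $m_0+\min_{\mathcal I}m_i\ge n$. ∎

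## 7. Blow-ups of projective space

Let $X$ be the blow-up of $\mathbb P^d$, $d\ge2$, at its $d+1$ torus-fixed points. Its rays are $\pm v_0,\dots,\pm v_d$, where $\sum v_i=0$ and the rays $-v_i$ are exceptional.

Let $n\ge2$. Let $\mathbf m$ have entries $a_i$ at $v_i$ and $b_i$ at $-v_i$, with total $d(n-1)$. Blow-ups at fewer points correspond to setting some $b_i=0$. Put
$$c_i=n-1-a_i-b_i,\qquad \ell_k=\#\{i:\ b_i<k\le b_i+c_i\}\quad(1\le k\le n-1).$$
Note that $\sum c_i=n-1$.

Let $\Delta_{k,n}=\{x\in[0,1]^n:\sum x_j=k\}$. Postnikov's *mixed Eulerian number* $A_{\ell_1,\dots,\ell_{n-1}}$ is the mixed volume of these hypersimplices, with $\Delta_{k,n}$ repeated $\ell_k$ times. It is normalized by $A_{n-1,0,\dots,0}=1$. We use two known facts.

* $A_{1,\dots,1}=(n-1)!$ [P, §16].
* $A_\ell\le\prod_kk^{\ell_k}$, with equality if and only if $\ell_1+\dots+\ell_k\ge k$ for all $k$ ([P, §16] and [Liu]).

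**Theorem C.** If some $c_i<0$, then $t_n(\mathbf m)=0$. Otherwise
$$t_n(\mathbf m)=\frac{A_{\ell_1,\dots,\ell_{n-1}}}{c_0!\cdots c_d!}\ \le\ \prod_{i=0}^d\binom{n-1-a_i}{b_i},$$
with equality if and only if $\ell_1+\dots+\ell_k\ge k$ for all $k$.

For $b_0=0$, the product on the right is the value predicted by [CIL, Conjecture 15]. So the prediction is always an upper bound, and Theorem C says exactly when it is attained.

*Proof.* The vanishing follows from (9). Assume from now on that all $c_i\ge0$.

Take $g=0$, and let $\delta$ consist of $a_i$ copies of $v_i$ and $b_i$ copies of $-v_i$. This list spans, because $\sum c_i=n-1$ allows at most one index with $a_i=b_i=0$. Formula (8) does not require $\sum\delta_j=0$, and gives
$$\deg\Phi=t_n(\mathbf m)\prod_i a_i!\,b_i!.$$
Here $J=(\mathbb C^*)^n/\mathbb C^*$, the Abel–Jacobi map is $\iota(q)=(q-p_1:\dots:q-p_n)$, and $N\otimes J=J^{d+1}/J$.

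Let $W_i$ be the pushforward of the fundamental cycle under
$$(C^\circ)^{a_i}\times(C^\circ)^{b_i}\to J,\qquad(q,q')\mapsto\prod_j\iota(q_j)\prod_j\iota(q'_j)^{-1}.$$
Then $\deg\Phi$ is the intersection number in $J$ of general translates of $W_0,\dots,W_d$. This equals the degree of the stable intersection of their tropicalizations [MS, §3.6]. By [FS], that degree is the product of the corresponding Minkowski weights on a common complete fan.

The tropicalization of $\iota(C^\circ)$ consists of the $n$ coordinate rays $\mathbb R_{\ge0}\epsilon_k$ in $\mathbb R^n/\mathbb R(1,\dots,1)$, each with weight one. Fix $i$ and drop it from the notation. Tropicalization commutes with pushforward under homomorphisms of tori [ST]. Products of rays with a repeated index are contracted, and any $a+b\le n-1$ distinct vectors $\epsilon_k$ extend to a lattice basis. Hence
$$\operatorname{trop}W=a!\,b!\sum_{\substack{R\cap R'=\emptyset\\|R|=a,\ |R'|=b}}\operatorname{cone}\big(\{\epsilon_k\}_{k\in R},\{-\epsilon_k\}_{k\in R'}\big).$$
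Write $x_{(1)}\le\dots\le x_{(n)}$ for the sorted coordinates of $x$. The sum of cones above is the locus
$$x_{(b+1)}=\dots=x_{(b+c+1)},\tag{12}$$
with weight one.

Let $\gamma_k$ be the divisor class of $\Delta_{k,n}$ on the permutohedral variety. We claim that (12) is the Minkowski weight of $\gamma_{b+1}\cdots\gamma_{b+c}/c!$. Weights of this kind also appear in [BST].

A codimension $c$ cone of the permutohedral fan corresponds to an ordered partition of $[n]$ into $n-c$ blocks, listed by increasing coordinate value. The weight of $\gamma_{b+1}\cdots\gamma_{b+c}$ on this cone is the mixed volume of the corresponding faces of $\Delta_{b+1,n},\dots,\Delta_{b+c,n}$.

The face of $\Delta_{k,n}$ is a point whenever $k$ is a partial sum of the block sizes. So the weight is zero unless the $n-1-c$ proper partial sums are exactly the elements of $[n-1]\setminus\{b+1,\dots,b+c\}$. This condition selects precisely the cones in (12). On these cones the faces are translates of $\Delta_{1,c+1},\dots,\Delta_{c,c+1}$, whose mixed volume is $c!$. The claim follows.

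Multiplying the weights gives
$$\deg\Phi=\prod_i\frac{a_i!\,b_i!}{c_i!}\int\prod_k\gamma_k^{\ell_k}=A_\ell\prod_i\frac{a_i!\,b_i!}{c_i!},$$
which proves the formula. The inequality and its equality case follow from the quoted bound on $A_\ell$, since
$$\frac{\prod_kk^{\ell_k}}{\prod_ic_i!}=\prod_i\binom{b_i+c_i}{b_i}.\qquad∎$$

**A check.** The counterexample in [LS] has $n=5$ and $(a_i,b_i)=(4,0),(1,1),(1,1)$. The product of its tangency orders is $25$. Theorem C gives
$$t_5(\mathbf m)=\frac{A_{0,2,2,0}}{2!\,2!}=\frac{16}{4}=4.$$
The surface formula of §5 gives the same value. In the labelling of [LS], the coefficient of $U_3^4$ in $F_{X,5}$ is
$$\frac{(U_2+U_5)^5-(U_1+U_4)^5}{(U_2+U_5)-(U_1+U_4)},$$
in which $U_1U_2U_4U_5$ has coefficient $4$. Thus (3) gives $24\cdot25\cdot4$, the number that Lian and Sakran obtained by excess intersection.

## References

* [BST] A. Berget, H. Spink, D. Tseng, *Log-concavity of matroid h-vectors and mixed Eulerian numbers*, Duke Math. J. (2023).
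* [CIL] A. Cela, A. Iribar López, *Genus 0 logarithmic and tropical fixed-domain counts for Hirzebruch surfaces*, J. London Math. Soc. (2024).
* [CL] A. Cela, C. Lian, *Fixed-domain curve counts for blow-ups of projective space*, arXiv (2023).
* [E] J. Edmonds, *Minimum partition of a matroid into independent subsets*, J. Res. Nat. Bur. Standards (1965).
* [FS] W. Fulton, B. Sturmfels, *Intersection theory on toric varieties*, Topology (1997).
* [GS] M. Gross, B. Siebert, *Logarithmic Gromov–Witten invariants*, J. Amer. Math. Soc. (2013).
* [KSZ] M. Kapranov, B. Sturmfels, A. Zelevinsky, *Quotients of toric varieties*, Math. Ann. (1991).
* [Liu] G. Liu, *Mixed volumes of hypersimplices*, Electron. J. Combin. (2016).
* [LS] C. Lian, N. Sakran, *Enumerating log rational curves on some toric varieties*, arXiv (June 2025).
* [MR] T. Mandel, H. Ruddat, *Descendant log Gromov–Witten invariants for toric varieties and tropical curves*, Trans. Amer. Math. Soc. (2020).
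* [MS] D. Maclagan, B. Sturmfels, *Introduction to Tropical Geometry*, AMS (2015).
* [P] A. Postnikov, *Permutohedra, associahedra, and beyond*, Int. Math. Res. Not. (2009).
* [R] D. Ranganathan, *Skeletons of stable maps I: rational curves in toric varieties*, J. London Math. Soc. (2017).
* [RU] D. Ranganathan, A. Urundolil Kumaran, *Logarithmic Gromov–Witten theory and double ramification cycles*, J. Reine Angew. Math. (2024).
* [Se] J.-P. Serre, *Algebraic Groups and Class Fields*, Springer (1988).
* [ST] B. Sturmfels, J. Tevelev, *Elimination theory for tropical varieties*, Math. Res. Lett. (2008).
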